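\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[left=3.5cm,right=3.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PM}{\mathbf{N}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of global stability for a mean-field model\\ of weakly interacting neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the McKean-Vlasov equation that describes one neuron in a large network of spiking neurons with random firing and reset. Cormier, Tanr\'e and Veltz showed that, when the interaction is weak, all its solutions approach the same equilibrium exponentially fast. We give an elementary proof of their theorem. Subtracting a suitable constant from the spiking rate turns the Volterra equation of the model into one whose kernel has $L^1$ norm strictly less than one. The non-linear problem is then settled by a single estimate in a weighted supremum norm. The proof needs fewer hypotheses than the original one, and its constant is linear in the initial jump rate.
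\end{abstract}

\section{Introduction}

Consider $n$ neurons, each described by a membrane potential in $\R_+$. A neuron with potential $x$ drifts at speed $b(x)$ and spikes at rate $f(x)$. A spike sends its potential back to $0$ and adds $J/n$ to every other potential, where $J\ge0$. In the limit of large $n$ (see \cite{DGLP,FL}), a typical neuron is described by the McKean-Vlasov equation
\begin{equation}\label{eq:NL}
X_t=X_0+\int_0^t b(X_u)\,du+J\int_0^t\E f(X_u)\,du-\int_0^t\!\int_{\R_+}X_{u-}\indic{z\le f(X_{u-})}\,\PM(du,dz),
\end{equation}
where $\PM$ is a Poisson measure with intensity $du\,dz$. We call $r_t:=\E f(X_t)$ the jump rate.

For general $J$, equation \eqref{eq:NL} can have several equilibria or periodic solutions \cite{Cormier,Hopf}. For small $J$, Cormier, Tanr\'e and Veltz \cite[Th.~9]{CTV} proved that one equilibrium attracts every solution at an exponential rate. They first replace $Jr_t$ by a constant current, and analyse the resulting renewal equation through the zeros of a Laplace transform and a Paley-Wiener theorem. They make this analysis uniform in the current, and extend it to time-dependent currents in a Banach algebra of Volterra kernels. A Picard iteration then brings them back to \eqref{eq:NL}.

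Later work on this model treats other regimes. For bounded $f$ and arbitrary $J$, Cormier \cite{Cormier} gives a criterion for local stability, using the Laplace analysis of \cite{CTV} for constant currents. Cormier, L\"ocherbach and Schmutz \cite{CLS} extend the criterion to a model with synaptic depression, and handle constant currents by coupling. L\"ocherbach and Monmarch\'e \cite{LM} obtain global convergence by coupling, for a linear drift, a saturating rate and strong interactions. For related neuron models, weak interactions have been treated by Doeblin's theorem followed by a perturbation argument \cite{CY,DG}, and by comparison principles for Volterra equations \cite{CCT}.

Our purpose is to prove \cite[Th.~9]{CTV} directly, with no Laplace transform, no coupling and no ergodic theorem. The idea is already visible when $J=0$ and $X_0=0$. Let $H$ be the survival function of the time between two spikes and $K=-H'$ its density. Decomposing according to the last spike gives
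\[
r=K+K*r\qquad\text{and}\qquad 1=H+H*r.
\]
The first equation is not a contraction, because $\int K=1$. Subtract $c$ times the second one from it:
\[
r-c=(K-cH)+(K-cH)*r.
\]
The new kernel changes sign. But if $m$ is the median of the measure $H(v)\,dv$ and $c=K(m)/H(m)$, a one-line computation gives
\[
\int_0^\infty|K-cH|=2H(m)-1<1.
\]
The gap between this number and $1$ leaves room for both an exponential weight and a small interaction. We can therefore work on \eqref{eq:NL} from the start.

Subtracting a multiple of a conserved quantity is a classical device for the renewal equation; see \cite[Chap.~3]{Perthame} and \cite{GP}. In its basic form it asks for a rate bounded away from zero, so that the new kernel stays non-negative. Here $f(0)=0$, and the choice of the median takes the place of positivity. The auxiliary steps have counterparts in earlier work. The last-spike formula is in \cite[Th.~12]{FL} and \cite[Prop.~19]{CTV}. The bound on the jump rate, the kernel estimates and the comparison of a solution with the equilibrium follow the lines of \cite[Sections 4, 6 and 8]{CTV}. We prove each of them below, so that no result of these papers is used.

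Section~\ref{sec:results} contains the statements. Section~\ref{sec:tech} gives two lemmas on deterministic kernels, and Section~\ref{sec:SDE} two lemmas on the solutions of \eqref{eq:NL}. The equilibrium is identified in Section~\ref{sec:inv}, and the theorem is proved in Section~\ref{sec:proof}.

\section{Notations and results}\label{sec:results}

We work on a filtered probability space on which $\PM$ is a Poisson measure relative to the filtration.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:NL} is an adapted c\`adl\`ag process $X$ with values in $\R_+$ such that $r_t=\E f(X_t)$ is locally integrable and, almost surely, \eqref{eq:NL} holds for all $t\ge0$.
\end{definition}

A \emph{current} is a continuous function $a:\R_+\to\R_+$. We identify a number $a\ge0$ with a constant current. For $t\ge s$, let $\varphi^a_{t,s}(x)$ be the value at time $t$ of the solution of $\dot y_u=b(y_u)+a_u$ with $y_s=x$.

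\begin{assumption}\label{ass:b}
The drift $b:\R_+\to\R$ is locally Lipschitz, $b(0)>0$, and $b\le C_b$ for some constant $C_b$. There is a constant $C_\varphi$ such that, for all currents $a,d$, all $x\ge0$ and all $t\ge s\ge0$,
\begin{equation}\label{eq:flow}
|\varphi^a_{t,s}(x)-\varphi^d_{t,s}(x)|\le C_\varphi\int_s^t|a_u-d_u|\,du.
\end{equation}
\end{assumption}

The first three conditions ensure that the flow is defined for all times and stays in $\R_+$.

\begin{assumption}\label{ass:f}
The rate $f:\R_+\to\R_+$ is $\mathcal C^1$ and non-decreasing, with $f(0)=0$ and $f>0$ on $(0,\infty)$. For every $\theta\ge0$, the function $\theta f'-f$ is bounded from above.
\end{assumption}

Both sets of assumptions are in force throughout, and both are among the hypotheses of \cite[Th.~9]{CTV}. That theorem also requires the convexity of $f$, further growth conditions on $f$, $f'$ and $b$, and $\E f^2(X_0)<\infty$. We shall not need these. Under them, \eqref{eq:NL} has exactly one solution \cite[Th.~5]{CTV}. We do not use this fact either, since our argument applies to any solution.

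\begin{notation}
For a constant $a\ge0$, let $\sigma_a\in(0,\infty]$ be the first zero of $b+a$, with $\sigma_a=\infty$ if there is none. Set
\[
\nu^\infty_a(dx):=\frac{\gamma(a)}{b(x)+a}\exp\Big(-\int_0^x\frac{f(y)}{b(y)+a}\,dy\Big)\indic{0\le x<\sigma_a}\,dx,
\]
where $\gamma(a)$ makes $\nu^\infty_a$ a probability measure. For a locally Lipschitz function $g:\R_+\to\R$, set
\[
\|g\|:=\esssup_{x\ge0}\frac{|g(x)|+|g'(x)|}{1+f(x)}.
\]
\end{notation}

\begin{proposition}\label{prop:eq}
There is $J_0>0$ such that, for each $J\in[0,J_0]$, the equation $a=J\gamma(a)$ has exactly one solution $a^*$ in $\R_+$. Moreover $a^*\le1$.
\end{proposition}

\begin{theorem}\label{th:main}
There are constants $J^*\in(0,J_0)$, $\lambda\in(0,f(\sigma_0))$ and $D>0$, depending only on $b$ and $f$, with the following property. Let $J\in[0,J^*]$, and let $X$ be a solution of \eqref{eq:NL} with $\E f(X_0)<\infty$. Then, for every $g$ with $\|g\|<\infty$,
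\begin{equation}\label{eq:main}
\forall t\ge0,\qquad\big|\E g(X_t)-\nu^\infty_{a^*}(g)\big|\le D\,\|g\|\,\big(1+\E f(X_0)\big)\,e^{-\lambda t}.
\end{equation}
\end{theorem}

Here $f(\infty)$ means $\sup f$. Theorem~\ref{th:main} contains every assertion of \cite[Th.~9]{CTV}:
\begin{itemize}
\item We have $\|f\|<\infty$ by Assumptions~\ref{ass:f}, and $\nu^\infty_a(f)=\gamma(a)$ by \eqref{eq:nu} below. So $g=f$ gives the exponential convergence of $\E f(X_t)$ to $\gamma(a^*)$, with a constant that depends on the initial law only through $\E f(X_0)$.
\item A bounded Lipschitz function satisfies $\|\phi\|\le\|\phi\|_\infty+\mathrm{Lip}(\phi)$. So $g=\phi$ gives the convergence in law of $X_t$ to $\nu^\infty_{a^*}$, with the same exponent $\lambda$.
\item The constant $J_m$ of \cite{CTV} is the supremum of those $J'$ such that $a=J\gamma(a)$ has a unique solution for all $J\le J'$. Hence $J^*<J_0\le J_m$.
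\end{itemize}

\subsection*{Examples}
Condition \eqref{eq:flow} holds with $C_\varphi=1$ whenever $b$ is non-increasing. Assumptions~\ref{ass:f} hold for $f(x)=x^p$ with $p\ge1$. They also hold for $f(x)=\tanh x$ and $f(x)=e^{\sqrt{1+x}}-e$, which the hypotheses of \cite{CTV} exclude.

\section{Technical notations and two lemmas on the kernels}\label{sec:tech}

From now on, $C$ denotes a finite constant that depends only on $b$ and $f$. Its value may change at each occurrence.

Put $\beta:=b(0)/2$. Fix $x_0>0$ so small that $b\ge\beta$ on $[0,x_0]$ and $f(x_0)\le1$, and set
\[
\kappa:=f(x_0)/4,\qquad B:=C_b+1.
\]
Since $x_0<\sigma_0$, we have $0<\kappa<\min(1,f(\sigma_0))$. By Assumptions~\ref{ass:f} with $\theta=B/\kappa$, there is $A\ge1$ such that $V:=f+A$ satisfies $V'\le(\kappa/B)V$. Consequently
\begin{equation}\label{eq:V}
0\le f'\le V\qquad\text{and}\qquad V(x+Bv)\le e^{\kappa v}\,V(x)\quad\text{for all }x,v\ge0.
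\end{equation}

For a current $a$ and a function $g$, define
\[
H^a(t,s,x):=\exp\Big(-\int_s^tf(\varphi^a_{u,s}(x))\,du\Big),\qquad K^a_g(t,s,x):=g(\varphi^a_{t,s}(x))\,H^a(t,s,x).
\]
We omit $x$ when $x=0$. If $a$ is constant, the resulting quantities depend only on $v=t-s$, and we write them $\varphi^a_v$, $H^a(v)$ and $K^a_g(v)$.

The flow has speed at least $\beta$ on $[0,x_0]$, so $\varphi^a_{t,s}(x)\ge\min(x_0,\beta(t-s))$. After a delay $x_0/\beta$, the rate along the flow is therefore at least $4\kappa$. Thus, for every current and every $x$,
\begin{equation}\label{eq:H}
H^a(t,s,x)\le Ce^{-4\kappa(t-s)}.
\end{equation}
For constant $a$, the map $v\mapsto\varphi^a_v$ is an increasing bijection from $\R_+$ onto $[0,\sigma_a)$, and $K^a_f=-(H^a)'$. The substitution $x=\varphi^a_v$ gives
\begin{equation}\label{eq:nu}
\nu^\infty_a(g)=\gamma(a)\int_0^\infty K^a_g(v)\,dv,\qquad\frac1{\gamma(a)}=\int_0^\infty H^a(v)\,dv,\qquad\nu^\infty_a(f)=\gamma(a).
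\end{equation}

\begin{lemma}\label{lem:kernel}
Let $a,d$ be currents bounded by $1$, and let $\|g\|<\infty$. For all $t\ge s\ge0$ and $x\ge0$,
\begin{align}
|K^a_g(t,s,x)|&\le C\|g\|\,V(x)\,e^{-\kappa(t-s)},\label{eq:K1}\\
|K^a_g(t,s)-K^d_g(t,s)|&\le C\|g\|\,e^{-\kappa(t-s)}\int_s^t|a_u-d_u|\,du.\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
We may take $\|g\|=1$, so that $|g|$, $|g'|$ and $f'$ are all bounded by $V$. Put $v=t-s$. Since $\varphi^a_{t,s}(x)\le x+Bv$, the bound \eqref{eq:K1} follows from \eqref{eq:V} and \eqref{eq:H}.

Let $I=\int_s^t|a_u-d_u|\,du$. During $[s,t]$, the two trajectories started from $0$ stay in $[0,Bv]$, where $V\le Ae^{\kappa v}$. By \eqref{eq:flow} they are at most $C_\varphi I$ apart. Using $|e^{-p}-e^{-q}|\le\max(e^{-p},e^{-q})\,|p-q|$ and \eqref{eq:H}, we get
\[
\big|g(\varphi^a_{t,s}(0))-g(\varphi^d_{t,s}(0))\big|\le Ce^{\kappa v}I,\qquad|H^a(t,s)-H^d(t,s)|\le Ce^{-4\kappa v}\,ve^{\kappa v}I.
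\]
The left side of \eqref{eq:K2} is thus at most $C(e^{-3\kappa v}+ve^{-2\kappa v})I\le Ce^{-\kappa v}I$.
\end{proof}

The next lemma is the source of the contraction. It involves only the zero current.

\begin{lemma}\label{lem:median}
There are $c>0$ and $\lambda\in(0,\kappa)$, depending only on $b$ and $f$, such that
\[
\rho:=\int_0^\infty e^{\lambda v}\,\big|K^0_{f-c}(v)\big|\,dv<1.
\]
\end{lemma}

\begin{proof}
Write $H=H^0$ and $F(v)=f(\varphi^0_v)$. Then $F$ is non-decreasing, $FH=-H'$ and $K^0_{f-c}=(F-c)H$. Choose $m>0$ such that $\int_0^mH=\int_m^\infty H$, and put $c:=F(m)$. The terms containing $c$ cancel in
\[
\int_0^\infty|F-c|\,H=\int_m^\infty(F-c)H-\int_0^m(F-c)H=H(m)-\big(1-H(m)\big).
\]
This equals $2H(m)-1$, which is less than $1$ because $F>0$ on $(0,m]$. By \eqref{eq:K1} and dominated convergence, the integral stays below $1$ when we insert the weight $e^{\lambda v}$ with $\lambda>0$ small enough.
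\end{proof}

\section{Study of the non-linear SDE \eqref{eq:NL}}\label{sec:SDE}

In this section, $J\le1/2$ and $X$ is a solution of \eqref{eq:NL} with $r_0<\infty$. A \emph{spike} is an atom $(u,z)$ of $\PM$ with $z\le f(X_{u-})$. The expected number of spikes in $[0,T]$ is $\int_0^Tr_u\,du$, which is finite.

\subsection{A bound on the jump rate}

\begin{lemma}\label{lem:bound}
The function $r$ is continuous. There is $R>0$, depending only on $b$ and $f$, such that $r_t\le R+r_0e^{-t}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
For $t\le T$ we have $X_t\le X_0+C_bT+J\int_0^Tr_u\,du$. So $\sup_{t\le T}f(X_t)$ is integrable, by \eqref{eq:V}. At each fixed time $X$ is almost surely continuous, and dominated convergence shows that $r$ is continuous.

Let $s\le t$. We apply the chain rule between spikes, and use $f(0)=0$ and $0\le f'\le V$:
\[
f(X_t)+\int_s^t\!\int_{\R_+}f(X_{u-})\indic{z\le f(X_{u-})}\,\PM(du,dz)\le f(X_s)+\int_s^t\Big(C_b+\frac{r_u}2\Big)V(X_u)\,du.
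\]
All terms are non-negative. Taking expectations and using $\E f^2(X_u)\ge r_u^2$, we obtain
\[
r_t-r_s\le\int_s^t\Big[\Big(C_b+\frac{r_u}2\Big)(A+r_u)-r_u^2\Big]du\le\int_s^t(R-r_u)\,du,
\]
where $R:=\sup_{y\ge0}\{(C_b+y/2)(A+y)-y^2+y\}<\infty$. The continuous function $e^t(r_t-R)$ thus has non-positive upper right derivative everywhere. It is therefore non-increasing, which gives the bound.
\end{proof}

In particular $a:=Jr$ is a current, and $X$ follows the flow $\varphi^a$ between spikes.

\subsection{The last-spike formula}

\begin{lemma}\label{lem:last}
Let $a=Jr$ and $\|g\|<\infty$. For all $t\ge0$,
\begin{equation}\label{eq:last}
\E g(X_t)=\E K^a_g(t,0,X_0)+\int_0^tK^a_g(t,u)\,r_u\,du.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $g$ is bounded. Fix $t$, and consider the bounded adapted process $M_u:=K^a_g(t,u,X_u)$ for $u\in[0,t]$. If there is no spike in $(u,u']$, the flow property gives $M_{u'}=M_u\exp\big(\int_u^{u'}f(X_w)\,dw\big)$. At a spike time $u$, the process $M$ jumps to $K^a_g(t,u)$. Since $M_t=g(X_t)$, it follows that
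\[
g(X_t)=M_0+\int_0^tf(X_u)M_u\,du+\int_0^t\!\int_{\R_+}\big(K^a_g(t,u)-M_{u-}\big)\indic{z\le f(X_{u-})}\,\PM(du,dz).
\]
Both integrals have finite expectation, because $r$ is locally integrable. The last one has expectation $\int_0^t\E\big[(K^a_g(t,u)-M_u)f(X_u)\big]du$. The terms in $f(X_u)M_u$ cancel, and \eqref{eq:last} remains.

For general $g$, apply this to $\min(g^\pm,k)$ and let $k\to\infty$ by monotone convergence. The limits are finite because $\E|g(X_t)|\le\|g\|(1+r_t)$.
\end{proof}

\section{The equilibrium: proof of Proposition~\ref{prop:eq}}\label{sec:inv}

Let $a\ge0$ be constant. For $v\le1/(B+a)$ we have $v\le1$ and $\varphi^a_v\le1$, hence $H^a(v)\ge e^{-f(1)}$. By \eqref{eq:nu},
\begin{equation}\label{eq:gamma}
\gamma(a)\le e^{f(1)}(B+a).
\end{equation}
If $Je^{f(1)}(B+1)\le1$, then $J\gamma(a)\le(B+a)/(B+1)$. So $J\gamma$ maps $[0,1]$ into itself and has no fixed point in $(1,\infty)$. For $a,d\in[0,1]$, we use \eqref{eq:nu}, \eqref{eq:gamma} and \eqref{eq:K2} with $g=1$ to get
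\[
|\gamma(a)-\gamma(d)|\le\gamma(a)\gamma(d)\int_0^\infty|H^a(v)-H^d(v)|\,dv\le C|a-d|.
\]
Hence $J\gamma$ is a contraction of $[0,1]$ for all small enough $J$. This proves Proposition~\ref{prop:eq}.\qed

\begin{remark}
The measure $\nu^\infty_{a^*}$ is invariant for \eqref{eq:NL}. The proof of Theorem~\ref{th:main} does not use this, but it is quickly checked. Let $Y$ be the neuron driven by the constant current $a^*$, built spike after spike, with $Y_0\sim\nu^\infty_{a^*}$. The continuity of $\E f(Y_t)$ and Lemma~\ref{lem:last} hold for $Y$, with the same proofs. By the flow property, $\E K^{a^*}_g(t,0,Y_0)=\gamma(a^*)\int_t^\infty K^{a^*}_g(v)\,dv$. Therefore
\[
\E g(Y_t)-\nu^\infty_{a^*}(g)=\int_0^tK^{a^*}_g(t-u)\,\big(\E f(Y_u)-\gamma(a^*)\big)\,du.
\]
With $g=f$, Gr\"onwall's lemma gives $\E f(Y_t)=\gamma(a^*)$ for all $t$. So $Y$ solves \eqref{eq:NL} and its law is constant. For $J\le J^*$, Theorem~\ref{th:main} shows that there is no other invariant probability measure.
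\end{remark}

\section{Convergence for weak interactions: proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $c$, $\lambda$ and $\rho$ be given by Lemma~\ref{lem:median}, so that $\lambda<\kappa<\min(1,f(\sigma_0))$. Let $J\le J_1:=\min\big(J_0,\frac12,\frac1{R+1}\big)$, and write
\[
\gamma^*:=\gamma(a^*),\qquad a_t:=Jr_t,\qquad\Delta_t:=|r_t-\gamma^*|.
\]
Note that $|a_t-a^*|=J\Delta_t$, and that $\gamma^*\le C$ by \eqref{eq:gamma}. In Steps 1 to 3 we assume that
\begin{equation}\label{eq:bounded}
r_t\le R+1\quad\text{for all }t\ge0.
\end{equation}
Then $a_t\le J(R+1)\le1$, so Lemma~\ref{lem:kernel} applies to the currents $a$, $a^*$ and $0$.

\begin{itemize}
\item \textbf{Step 1.} We claim that, whenever $\|g\|<\infty$,
\begin{equation}\label{eq:master}
\big|\E g(X_t)-\nu^\infty_{a^*}(g)\big|\le C\|g\|e^{-\kappa t}+\int_0^t\Big(|K^0_g(v)|+CJ\|g\|(1+v)e^{-\kappa v}\Big)\Delta_{t-v}\,dv.
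\end{equation}
We may take $\|g\|=1$. Subtracting the first formula of \eqref{eq:nu} from \eqref{eq:last} gives
\begin{align*}
\E g(X_t)-\nu^\infty_{a^*}(g)={}&\E K^a_g(t,0,X_0)-\gamma^*\int_t^\infty K^{a^*}_g(v)\,dv\\
&+\int_0^tK^a_g(t,u)\,(r_u-\gamma^*)\,du\\
&+\gamma^*\int_0^t\big(K^a_g(t,u)-K^{a^*}_g(t-u)\big)\,du.
\end{align*}
The first line is bounded by $Ce^{-\kappa t}$, by \eqref{eq:K1} and $\E V(X_0)\le A+R+1$. In the second line, \eqref{eq:K2} with $d=0$ and $a\le J(R+1)$ give
\[
|K^a_g(t,u)|\le|K^0_g(t-u)|+CJ\,(t-u)\,e^{-\kappa(t-u)}.
\]
By \eqref{eq:K2} with $d=a^*$ and Fubini's theorem, the third line is bounded by
\[
CJ\int_0^te^{-\kappa(t-u)}\int_u^t\Delta_s\,ds\,du\le\frac{CJ}{\kappa}\int_0^te^{-\kappa(t-s)}\Delta_s\,ds.
\]
Adding the three bounds proves \eqref{eq:master}.

\item \textbf{Step 2.} Take $g=f-c$. Both measures have mass one, so the left side of \eqref{eq:master} equals $\Delta_t$. Let $S_T:=\sup_{t\le T}e^{\lambda t}\Delta_t$, which is finite. Multiply \eqref{eq:master} by $e^{\lambda t}$ and use $e^{\lambda t}\Delta_{t-v}\le e^{\lambda v}S_T$. Since $\lambda<\kappa$, Lemma~\ref{lem:median} gives
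\[
S_T\le C_1+(\rho+C_1J)\,S_T,
\]
where $C_1>0$ depends only on $b$ and $f$. We define
\[
J^*:=\min\Big(\frac{J_1}2,\ \frac{1-\rho}{2C_1}\Big)
\]
and assume from now on that $J\le J^*$. Then $S_T\le2C_1/(1-\rho)$ for every $T$, that is, $\Delta_t\le Ce^{-\lambda t}$ for all $t\ge0$.

\item \textbf{Step 3.} Return to an arbitrary $g$ in \eqref{eq:master}. We insert the bound on $\Delta$, and the bound $|K^0_g(v)|\le C\|g\|e^{-\kappa v}$ from \eqref{eq:K1}. Since $\lambda<\kappa$, this yields
\begin{equation}\label{eq:almost}
\big|\E g(X_t)-\nu^\infty_{a^*}(g)\big|\le C\|g\|e^{-\lambda t}.
\end{equation}

\item \textbf{Step 4.} We now drop \eqref{eq:bounded}. Let $t_0:=\log(1+r_0)$. The process $(X_{t_0+t})_{t\ge0}$ solves \eqref{eq:NL} for the shifted filtration and Poisson measure, and it satisfies \eqref{eq:bounded} by Lemma~\ref{lem:bound}. So for $t\ge t_0$, \eqref{eq:almost} bounds the left side of \eqref{eq:main} by $C\|g\|e^{-\lambda(t-t_0)}$. For $t\le t_0$, Lemma~\ref{lem:bound} bounds it by
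\[
\|g\|\,(2+r_t+\gamma^*)\le C\|g\|\,(1+r_0e^{-t})\le2C\|g\|\,e^{t_0-t}.
\]
As $\lambda<1$ and $e^{t_0}=1+r_0$, both bounds are at most $C\|g\|(1+r_0)e^{-\lambda t}$. This proves \eqref{eq:main}.\qed
\end{itemize}

\begin{remark}
Like \cite[Th.~9]{CTV}, Theorem~\ref{th:main} asserts the existence of a positive exponent $\lambda$. The exponent supplied by Lemma~\ref{lem:median} is not claimed to be the best one. The Laplace analysis of \cite[Section~7]{CTV} also locates the sharp exponent for a constant current, and the present argument does not recover that additional information.
\end{remark}

\end{document}
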